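\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\dv}{\dot\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Manifolds with weakly K\"ahler Finsler metrics]
{On complex manifolds with \\ weakly K\"ahler Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complex manifold carrying a weakly K\"ahler Finsler metric, in the sense of Abate and Patrizio, is a K\"ahler manifold. Suppose in addition that the manifold is compact and that the metric is strongly convex with semi-positive holomorphic curvature. We then prove that the fundamental group is virtually abelian, and that a finite \'etale cover fibers smoothly over a complex torus with simply connected fibers.
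\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

The K\"ahler condition has three counterparts for complex Finsler metrics, called strongly K\"ahler, K\"ahler, and weakly K\"ahler in \cite{AP94}. They agree for Hermitian metrics. The weakest one is the condition that arises in complex analysis: it holds for the Kobayashi metric of a smoothly bounded strongly convex domain (see \cite{Lem81, AP94}). The first two conditions are equivalent by \cite{CS09}, whereas the examples in \cite{CGZ23} show that the third is strictly weaker.

A basic question is whether these conditions can be satisfied on a manifold that is not K\"ahler. For K\"ahler--Berwald metrics, the answer is negative by \cite{Aik95}. More generally, fiberwise averaging turns a K\"ahler Finsler metric into a K\"ahler Hermitian metric (see \cite{CSZ22}). In both cases the whole horizontal torsion vanishes. The weakly K\"ahler condition controls only a double contraction of the torsion, and, as far as we know, the question has remained open for this class. The first part of our main result settles it in every dimension. The second part extends to this class the theorem of \cite{Mat} on fundamental groups of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature.

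\begin{theo}\label{thm-main}
Let $X$ be a complex manifold of dimension $n$ with a weakly K\"ahler Finsler metric $G$
$($see Subsection \ref{subsec-notation} for the terminology$)$.
Let $h$ be the Hermitian metric associated with $G$ by \eqref{eq-h}.
Then the following hold$:$
\begin{itemize}
\item[(1)] The metric $h$ is K\"ahler. In particular, $X$ is a K\"ahler manifold.
\item[(2)] If $G$ is convex, then $n^{-1}G(w)\leq |w|_h^2\leq n\,G(w)$ for all $w\in T_X$.
\end{itemize}
Suppose, in addition, that $X$ is compact and that $G$ is strongly convex with semi-positive holomorphic curvature. Then$:$
\begin{itemize}
\item[(3)] The Albanese map $X\to \Alb(X)$ is a surjective submersion.
\item[(4)] The fundamental group $\pi_1(X)$ is virtually abelian.
\item[(5)] For some finite \'etale cover $X'\to X$, the Albanese map of $X'$ is a surjective submersion with connected and simply connected fibers.
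\end{itemize}
\end{theo}

\begin{rem}\label{rem-main}
Conclusion (1) requires no compactness, completeness, or convexity. It shows, for instance, that Hopf manifolds, the Iwasawa manifold, and non-projective Moishezon manifolds carry no weakly K\"ahler Finsler metric.
When $G$ is Hermitian, the fibers in (5) are known to be rationally connected (see \cite{Mat}). We do not prove this stronger property for Finsler metrics.
\end{rem}

Conclusion (1) also makes results of K\"ahler geometry available for weakly K\"ahler metrics. Statements (a) and (b) below are Finsler versions of the theorems of \cite{WY16, TY17}. Statement (b), and nothing else in this paper, depends on the recent preprint \cite{OAIb}. Statement (c) extends Vaisman's theorem \cite{Vai80}, whose K\"ahler Finsler version is treated in \cite{CSZ22}.

\begin{cor}\label{cor-main}
Let $X$ be a compact complex manifold of dimension $n\geq 2$ with a weakly K\"ahler Finsler metric $G$.
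\begin{itemize}
\item[(a)] If $G$ has semi-negative holomorphic curvature, then $K_X$ is nef.
\item[(b)] If $G$ has negative holomorphic curvature, then $X$ is projective and $K_X$ is ample.
\item[(c)] A Finsler metric on $X$ that is locally conformal to weakly K\"ahler metrics is globally conformal to a weakly K\"ahler metric.
\end{itemize}
\end{cor}

Let us sketch the proof of Theorem \ref{thm-main}. Write $v^\mu$ for the fiber coordinates on $T_X$, and put $p_\mu=\partial G/\partial v^\mu$. The metric $h$ is a Gaussian average of $p_\mu\bar p_\nu$. Its torsion is an average involving the single contraction $p_\alpha T^\alpha_{\mu\nu}$ of the Finsler torsion, while our hypothesis gives only $p_\alpha T^\alpha_{\mu\nu}v^\mu=0$. Differentiating this hypothesis by $\partial/\partial v^\mu$ produces extra terms, because $G$ is not Hermitian. We differentiate instead with respect to $v$ \emph{keeping $p$ fixed}, rather than $\bar v$. These derivations commute, and they recover the single contraction from the double one (see Theorem \ref{thm-torsion}).

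For the second part, the second variation of energy gives a Finsler form of the maximum principle behind Liu's three-circle theorem \cite{Liu16} (see Lemma \ref{lemm-max}). This already forces holomorphic $1$-forms to have no zeros. We have no sign for the curvature of $h$, but the fact that $h$ is K\"ahler lets us use the Monge--Amp\`ere operator on the universal cover. Applying the maximum principle to a relative extremal function, we obtain polynomial volume growth (see Theorem \ref{thm-growth}). The idea of combining negative potentials on a covering space with bounds on the volume of supports appears, for a different purpose, in \cite[Section 3]{OAIa}. Finally, we pass from polynomial growth to virtual abelianity by \cite{Gro81} and \cite{Cam95}, as is done for nef anti-canonical bundles in \cite{Pau97}.

\subsection{Notation and Conventions}\label{subsec-notation}

Manifolds are connected, and repeated indices are summed. Let $(z^\mu)$ be local holomorphic coordinates on $X$, and let $(v^\mu)$ be the induced fiber coordinates on $T_X$. We write $\partial_\mu=\partial/\partial z^\mu$ and $\dv_\mu=\partial/\partial v^\mu$, and denote the complement of the zero section by $T_X^\circ$. Subscripts of $G$ before a semicolon denote derivatives in $v$, and those after it denote derivatives in $z$ (e.g.,\,$G_{\bar\beta;\mu}=\dv_{\bar\beta}\partial_\mu G$).

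A \textit{Finsler metric} is a continuous function $G$ on $T_X$, smooth and positive on $T_X^\circ$, such that $G(z,\lambda v)=|\lambda|^2G(z,v)$ for $\lambda\in\mathbb{C}$ and $(G_{\alpha\bar\beta})$ is positive definite on $T_X^\circ$. Thus $G$ is the square of the length, and strong pseudoconvexity is part of our definition. We call $G$ \textit{convex} if $\sqrt{G}$ is a norm on each fiber, and \textit{strongly convex} if the real Hessian of $G$ in $v$ is positive definite on $T_X^\circ$.

Let $(G^{\bar\beta\alpha})$ be the inverse of $(G_{\alpha\bar\beta})$. The Chern--Finsler connection and its horizontal torsion are given by
\begin{gather*}
\Gamma^\alpha_\mu:=G^{\bar\beta\alpha}G_{\bar\beta;\mu},\qquad
\delta_\mu:=\partial_\mu-\Gamma^\alpha_\mu\dv_\alpha,\\
\Gamma^\alpha_{\nu;\mu}:=\dv_\nu\Gamma^\alpha_\mu=G^{\bar\beta\alpha}\delta_\mu G_{\nu\bar\beta},\qquad
T^\alpha_{\mu\nu}:=\Gamma^\alpha_{\nu;\mu}-\Gamma^\alpha_{\mu;\nu}.
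\end{gather*}
Put $p_\mu:=G_\mu$. Following \cite{AP94}, we call $G$ \textit{strongly K\"ahler} if $T^\alpha_{\mu\nu}=0$, \textit{K\"ahler} if $T^\alpha_{\mu\nu}v^\mu=0$, and \textit{weakly K\"ahler} if
\[
p_\alpha T^\alpha_{\mu\nu}v^\mu=0.
\]

Set $\Psi_{\mu\bar\nu}:=-G_{;\mu\bar\nu}+G_{\alpha\bar\beta}\Gamma^\alpha_\mu\overline{\Gamma^\beta_\nu}$.
The \textit{holomorphic curvature} of $G$ is the function $2G^{-2}\Psi_{\mu\bar\nu}v^\mu\bar v^\nu$ on $T_X^\circ$.
Completing the square shows that the Levi form of $G$ on $T_X^\circ$, evaluated at $W=a^\mu\delta_\mu+b^\alpha\dv_\alpha$, is
\begin{equation}\label{eq-levi}
\partial\bar\partial G(W,\overline W)=-\Psi_{\mu\bar\nu}a^\mu\bar a^\nu+G_{\alpha\bar\beta}b^\alpha\bar b^\beta .
\end{equation}

The \textit{average} of a function $u$ on $T_X^\circ$ is
\[
\av{u}(z):=\frac{1}{\pi^n}\int_{\mathbb{C}^n\setminus\{0\}}u(z,v)\,e^{-G(z,v)}\det(G_{\alpha\bar\beta})\,d\lambda(v),
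\]
where $d\lambda$ is the Lebesgue measure. We define
\begin{equation}\label{eq-h}
h_{\mu\bar\nu}:=\av{p_\mu\bar p_\nu},\qquad
\omega:=\sqrt{-1}\,h_{\mu\bar\nu}\,dz^\mu\wedge d\bar z^\nu .
\end{equation}
The measure $\det(G_{\alpha\bar\beta})\,d\lambda(v)$ and the form $p_\mu dz^\mu$ are independent of the coordinates, so $\omega$ is a smooth global form. It is positive, since for $w\neq0$ the function $p_\mu w^\mu$ takes the value $G(w)>0$ at $v=w$. If $G$ is Hermitian, then $h$ coincides with $G$.

\section{Proof of the main result}\label{Sec2}

The pointwise identities that we need are collected in the first lemma. By homogeneity,
\begin{equation}\label{eq-euler}
p_\mu v^\mu=G,\qquad G_{\mu\alpha}v^\mu=0,\qquad G^{\bar\beta\alpha}p_\alpha=\bar v^\beta .
\end{equation}
On each fiber of $T_X^\circ$, consider the complex vector fields
\[
D_\mu:=\dv_\mu-G_{\mu\alpha}G^{\bar\beta\alpha}\dv_{\bar\beta}.
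\]

\begin{lemm}\label{lemm-D}
Every Finsler metric $G$ satisfies the following$:$
\begin{itemize}
\item[$\rm{(1)}$] $D_\mu v^\nu=\delta_\mu^\nu$ $($Kronecker's delta$)$, $D_\mu p_\nu=0$, and $v^\mu D_\mu=v^\mu\dv_\mu$.
\item[$\rm{(2)}$] $[D_\mu,D_\nu]=0$.
\item[$\rm{(3)}$] $\delta_\mu G=0$ and $\delta_\mu\bar p_\nu=0$.
\item[$\rm{(4)}$] $p_\alpha\Gamma^\alpha_{\nu;\mu}=\delta_\mu p_\nu=D_\nu G_{;\mu}$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) The first equality is clear, and the third follows from \eqref{eq-euler}. For the second, we have
$D_\mu p_\nu=G_{\mu\nu}-G_{\mu\alpha}G^{\bar\beta\alpha}G_{\nu\bar\beta}=0$.

(2) On a fiber, we have
\begin{equation}\label{eq-vol}
\bigwedge_\alpha dv^\alpha\wedge\bigwedge_\alpha dp_\alpha
=\det(G_{\alpha\bar\beta})\bigwedge_\alpha dv^\alpha\wedge\bigwedge_\alpha d\bar v^\alpha\neq0 .
\end{equation}
Hence the $2n$ forms $dv^\alpha$ and $dp_\alpha$ give a frame of the complexified cotangent bundle of the fiber. By (1), the vector field $[D_\mu,D_\nu]$ annihilates all $v^\alpha$ and $p_\alpha$, so it is zero.

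(3) By \eqref{eq-euler} and the homogeneity of $G_{;\mu}$, we have
\begin{equation}\label{eq-pG}
p_\alpha\Gamma^\alpha_\mu=\bar v^\beta G_{\bar\beta;\mu}=G_{;\mu},
\end{equation}
which means that $\delta_\mu G=0$. Moreover, $\delta_\mu\bar p_\nu=G_{\bar\nu;\mu}-\Gamma^\alpha_\mu G_{\alpha\bar\nu}=0$ by the definition of $\Gamma^\alpha_\mu$.

(4) Applying $\dv_\nu$ to \eqref{eq-pG}, we obtain
\[
p_\alpha\Gamma^\alpha_{\nu;\mu}
=G_{\nu;\mu}-\Gamma^\alpha_\mu G_{\nu\alpha}
=G_{\nu;\mu}-G_{\nu\alpha}G^{\bar\beta\alpha}G_{\bar\beta;\mu}.
\]
The middle expression is $\delta_\mu p_\nu$, and the last one is $D_\nu G_{;\mu}$.
\end{proof}

\begin{theo}\label{thm-torsion}
For a Finsler metric $G$, set $\tau_{\mu\nu}:=p_\alpha T^\alpha_{\mu\nu}$ and $\theta_\nu:=v^\mu\tau_{\mu\nu}$. Then
\[
D_\mu\theta_\nu-D_\nu\theta_\mu=2\tau_{\mu\nu}.
\]
In particular, $G$ is weakly K\"ahler if and only if $\delta_\mu p_\nu=\delta_\nu p_\mu$ for all $\mu$ and $\nu$.
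\end{theo}

\begin{proof}
Lemma \ref{lemm-D} (4) gives
\begin{equation}\label{eq-tau}
\tau_{\mu\nu}=\delta_\mu p_\nu-\delta_\nu p_\mu=D_\nu G_{;\mu}-D_\mu G_{;\nu}.
\end{equation}
Put $q:=v^\mu G_{;\mu}$ in the given coordinates. By Lemma \ref{lemm-D} (1) and homogeneity,
\begin{equation}\label{eq-contr}
v^\mu D_\nu G_{;\mu}=D_\nu q-G_{;\nu},\qquad v^\mu D_\mu G_{;\nu}=G_{;\nu}.
\end{equation}
Therefore $\theta_\nu=D_\nu q-2G_{;\nu}$. Since $D_\mu$ and $D_\nu$ commute, it follows that
\[
D_\mu\theta_\nu-D_\nu\theta_\mu=-2\,(D_\mu G_{;\nu}-D_\nu G_{;\mu})=2\tau_{\mu\nu}.
\]
Thus all $\theta_\nu$ vanish identically if and only if all $\tau_{\mu\nu}$ do. The last assertion now follows from \eqref{eq-tau}.
\end{proof}

We next record how averages behave under differentiation.

\begin{lemm}\label{lemm-av}
Let $G$ be a Finsler metric. Let $u$ be a smooth function on $T_X^\circ$, defined over a coordinate neighborhood, such that $u(z,tv)=t^du(z,v)$ for all $t>0$ and some $d\geq0$. Then
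\[
\partial_\mu\av{u}=\av{\delta_\mu u},\qquad \av{D_\mu u}=\av{p_\mu u}.
\]
Furthermore, we have $\av{1}=1$, $\av{p_\mu v^\nu}=\delta^\nu_\mu$, and $\av{G}=n$.
\end{lemm}

\begin{proof}
Put $\rho:=e^{-G}\det(G_{\alpha\bar\beta})$. Since $\delta_\mu G=0$, we have
\[
\delta_\mu\log\rho=G^{\bar\beta\alpha}\delta_\mu G_{\alpha\bar\beta}=\dv_\alpha\Gamma^\alpha_\mu .
\]
This can be rewritten as $\partial_\mu\rho=\dv_\alpha(\Gamma^\alpha_\mu\rho)$, and hence
\[
\partial_\mu(u\rho)=(\delta_\mu u)\,\rho+\dv_\alpha(\Gamma^\alpha_\mu u\rho).
\]
Integration over the fiber gives the first formula. Here the boundary term on a sphere of small radius $\varepsilon$ is $O(\varepsilon^{2n+d})$, and the boundary term at infinity vanishes because of the factor $e^{-G}$.

The functions $D_\mu v^\alpha$ and $D_\mu p_\alpha$ are constant, so the form \eqref{eq-vol} has zero Lie derivative along $D_\mu$. By Stokes' theorem, the integral of $D_\mu(ue^{-G})$ against this form vanishes, the boundary term at the origin being $O(\varepsilon^{2n-1+d})$. As $D_\mu G=D_\mu(p_\nu v^\nu)=p_\mu$, this is the second formula.

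The proof of the first formula works for any smooth family of strongly pseudoconvex squared lengths on $\mathbb{C}^n$, with the derivative in the parameter in place of $\partial_\mu$. Applied to $u=1$ and the family $(1-t)|v|^2+tG(z,v)$, $0\leq t\leq1$, it shows that the total mass is independent of $t$. Thus $\av{1}=1$. Taking $u=v^\nu$ in the second formula gives $\av{p_\mu v^\nu}=\delta_\mu^\nu$, whose trace is $\av{G}=n$.
\end{proof}

\begin{theo}\label{thm-kahler}
Conclusions $(1)$ and $(2)$ of Theorem \ref{thm-main} hold.
\end{theo}

\begin{proof}
(1) By Lemma \ref{lemm-av} and Lemma \ref{lemm-D} (3), we have
\[
\partial_\kappa h_{\mu\bar\nu}=\av{\delta_\kappa(p_\mu\bar p_\nu)}=\av{(\delta_\kappa p_\mu)\,\bar p_\nu}.
\]
The right-hand side is symmetric in $\kappa$ and $\mu$ by Theorem \ref{thm-torsion}. Hence $d\omega=0$.

\smallskip

(2) Fix a point of $X$, and put $F:=\sqrt{G}$. As $F$ is a norm, its derivative at $v$ in the direction $w$ is at most $F(w)$. This derivative equals $\operatorname{Re}(p_\mu(v)w^\mu)/F(v)$. After rotating $w$, we obtain
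\[
|p_\mu(v)w^\mu|^2\leq G(v)\,G(w).
\]
Averaging in $v$ gives $|w|_h^2\leq n\,G(w)$.

For the other inequality, take $w\neq0$ and put $\xi_\nu:=p_\nu(w)$. Then $|\xi_\nu v^\nu|^2\leq G(v)G(w)$. Lemma \ref{lemm-av} and the Cauchy--Schwarz inequality yield
\[
G(w)=\xi_\nu w^\nu=\av{(p_\mu w^\mu)(\xi_\nu v^\nu)}\leq |w|_h\,\bigl(n\,G(w)\bigr)^{1/2}.
\]
Thus $G(w)\leq n\,|w|^2_h$.
\end{proof}

We turn to semi-positive curvature. A strongly convex Finsler metric defines a distance $d$ by the length $\int\sqrt{G(\dot c)}\,dt$ of paths $c$. If $d$ is complete, then closed balls are compact, and any two points are joined by a minimizing geodesic, by the Hopf--Rinow theorem (see \cite[Chapter 1]{AP94}). The next lemma replaces the Hessian comparison used in \cite{Liu16}.

\begin{lemm}\label{lemm-max}
Let $G$ be a complete, strongly convex, weakly K\"ahler Finsler metric with semi-positive holomorphic curvature on a complex manifold $Y$ of dimension $n$.
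Take distinct points $o,x\in Y$, and put $r:=d(o,\cdot\,)$ and $s_0:=\log r(x)^2$.
Let $u$ be an $a\omega$-psh function near $x$ with $u(x)>-\infty$, where $a\geq0$.
Let $\Lambda$ be a smooth function near $s_0$ with $\Lambda'(s_0)>0$.
If $u-\Lambda(\log r^2)$ has a local maximum at $x$, then
\[
\Lambda''(s_0)\geq-a\,n\,r(x)^2 .
\]
\end{lemm}

\begin{proof}
We first recall the geodesic equation. By Theorem \ref{thm-torsion}, Lemma \ref{lemm-D}, and \eqref{eq-contr}, the vector field $S:=v^\mu\delta_\mu$ satisfies
\[
Sp_\nu=v^\mu\delta_\nu p_\mu=v^\mu D_\mu G_{;\nu}=G_{;\nu},\qquad \overline Sp_\nu=0 .
\]
Hence the integral curves of $S+\overline S$ solve the Euler--Lagrange equation $\dot p_\nu=G_{;\nu}$ of the energy. By strong convexity, a solution of this equation is determined by its initial vector. Therefore the velocity $v$ of a geodesic of non-zero constant speed satisfies
\begin{equation}\label{eq-geod}
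\dot v^\alpha=-\Gamma^\alpha_\mu v^\mu .
\end{equation}

Let $c\colon[0,1]\to Y$ be a minimizing geodesic from $o$ to $x$, with velocity $v(t)$ and $G(v(t))=r(x)^2$.
Choose holomorphic discs $\phi_t\colon\{|\zeta|<\varepsilon\}\to Y$, depending smoothly on $t\in[0,1]$, such that $\phi_t(0)=c(t)$ and $\phi_t'(0)=v(t)$.
To obtain them, use affine discs in finitely many charts along $c$, and pass from one chart to the next by a convex combination in one of the two charts, with coefficients depending on $t$.
Define
\[
c_\zeta(t):=\phi_t(t\zeta),\qquad E(\zeta):=\int_0^1G\bigl(c_\zeta(t),\dot c_\zeta(t)\bigr)\,dt .
\]
The function $E$ is smooth near $0$. Since $c_\zeta$ joins $o$ to $\phi_1(\zeta)$, we have
\begin{equation}\label{eq-barrier}
r(\phi_1(\zeta))^2\leq E(\zeta),\qquad r(x)^2=E(0).
\end{equation}

For each $t$, the map $\zeta\mapsto(c_\zeta(t),\dot c_\zeta(t))$ is a holomorphic curve in $T_Y^\circ$. By \eqref{eq-geod}, its tangent vector at $\zeta=0$ is
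\[
t\,v^\mu\partial_\mu+(v^\alpha+t\dot v^\alpha)\,\dv_\alpha=t\,v^\mu\delta_\mu+v^\alpha\dv_\alpha .
\]
Using $\delta_\mu G=0$ and \eqref{eq-levi}, we get
\[
E_\zeta(0)=r(x)^2,\qquad
E_{\zeta\bar\zeta}(0)=r(x)^2-\int_0^1t^2\,\Psi_{\mu\bar\nu}v^\mu\bar v^\nu\,dt\leq r(x)^2 .
\]
Thus $(\log E)_\zeta=1$ and $(\log E)_{\zeta\bar\zeta}\leq0$ at $\zeta=0$. Consequently, the function $b:=\Lambda(\log E)$ satisfies $b_{\zeta\bar\zeta}(0)\leq\Lambda''(s_0)$.

By \eqref{eq-barrier} and $\Lambda'(s_0)>0$, the function $u\circ\phi_1-b$ has a local maximum at $0$. On the other hand, $u\circ\phi_1$ becomes subharmonic after adding a local potential of $a\,\phi_1^*\omega$. The sub-mean value inequality then gives
\[
0\leq b_{\zeta\bar\zeta}(0)+a\,|v(1)|_h^2\leq\Lambda''(s_0)+a\,n\,r(x)^2,
\]
where the last step uses Theorem \ref{thm-main} (2).
\end{proof}

\begin{theo}\label{thm-growth}
Let $X$ be a compact complex manifold of dimension $n$ with a strongly convex weakly K\"ahler Finsler metric of semi-positive holomorphic curvature. Then the following statements hold$:$
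\begin{itemize}
\item[$\rm{(1)}$] A non-zero holomorphic $1$-form on $X$ vanishes nowhere.
\item[$\rm{(2)}$] Let $o$ be a point of the universal cover $\widetilde X$, and put $r:=d(o,\cdot\,)$. There is a constant $C$ such that
\[
\int_{\{r\leq R\}}\omega^n\leq C\,(R^2\log 4R)^n\quad\text{for all } R\geq1 .
\]
In particular, $\pi_1(X)$ has polynomial growth.
\end{itemize}
\end{theo}

\begin{proof}
By Theorem \ref{thm-kahler}, the form $\omega$ is K\"ahler. We use the same letters $G$ and $\omega$ for their pullbacks to $\widetilde X$. As $X$ is compact, Lemma \ref{lemm-max} applies to $\widetilde X$.

\smallskip

(1) Suppose that a non-zero holomorphic $1$-form vanishes at the image of a point $o\in\widetilde X$. This form is closed because $X$ is compact K\"ahler. Its pullback is therefore $df$ for a non-constant holomorphic function $f$ on $\widetilde X$ with $f(o)=0$. With $r=d(o,\cdot\,)$, we have $|f|\leq C_1r$ on $\widetilde X$ and $|f|\leq C_1r^2$ near $o$, for some constant $C_1$. Put
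\[
\Lambda(s):=\tfrac32\,s-\tfrac14\log\cosh s,
\]
so that $5/4<\Lambda'<7/4$ and $\Lambda''<0$. The function $\log|f|^2-\Lambda(\log r^2)$ tends to $-\infty$ both as $r\to0$ and as $r\to\infty$. Hence it attains a finite maximum on $\widetilde X\setminus\{o\}$. This contradicts Lemma \ref{lemm-max} with $a=0$.

\smallskip

(2) We may assume that $\pi_1(X)$ is infinite. Fix $R\geq1$, and put
\[
M:=16\,n\,R^2\log 4R,\qquad B:=\{r<1\}.
\]
Let $\mathcal{S}$ be the family of $\omega$-psh functions $\varphi$ on $\widetilde X$ such that $\varphi\leq0$ everywhere and $\varphi\leq-M$ on $B$. Let $u$ be the upper semi-continuous regularization of $\sup\mathcal{S}$. Since $B$ is open, $u$ belongs to $\mathcal{S}$. The constant $-M$ also belongs to $\mathcal{S}$, so $-M\leq u\leq0$ on $\widetilde X$ and $u=-M$ on $B$. We bound the set $\{u<0\}$ from above and from below.

\smallskip

\emph{Step 1. The function $u$ has compact support.}
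Take a smooth compactly supported function $\chi\geq0$ on $\widetilde X$ whose translates under $\pi_1(X)$ sum to $1$. Put
\[
\sigma:=\sum_{\gamma\in\pi_1(X)}|\gamma|\;\chi\circ\gamma^{-1},
\]
where $|\gamma|$ is the word length for a finite generating set. Then $\sigma$ is smooth and proper. Its first and second derivatives are bounded. Indeed, on the support of $\chi\circ\gamma_0^{-1}$, the function $\sigma-|\gamma_0|$ is a combination of boundedly many translates of $\chi$ with bounded coefficients $|\gamma|-|\gamma_0|$.

Choose a smooth function $g\colon\mathbb{R}\to[-M,0]$ that equals $-M$ on $\sigma(\overline B)$ and vanishes near $+\infty$. If $|g'|$ and $|g''|$ are chosen uniformly small enough, then $g\circ\sigma$ is $\omega$-psh. Hence $g\circ\sigma\leq u\leq0$, which proves the claim.

\smallskip

\emph{Step 2. We have $\int_{\{u<0\}}\omega^n\leq C_2M^n$, with $C_2$ independent of $R$.}
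Write $\omega_\varphi:=\omega+\ddbar\varphi$. We use the Monge--Amp\`ere operator of \cite{BT82} for bounded potentials.

The measure $\omega_u^n$ vanishes on the open set $\{u<0\}\setminus\overline B$. To see this, take a small coordinate ball $V$ with closure in this set, such that $u\leq-\eta$ on $\overline V$ for some $\eta>0$ and a potential of $\omega$ has oscillation less than $\eta$ on $\overline V$. By balayage \cite{BT82}, there is an $\omega$-psh function $u'\geq u$ such that $u'=u$ outside $\overline V$ and $\omega_{u'}^n=0$ on $V$. The maximum principle gives $u'\leq0$. Thus $u'\in\mathcal{S}$, and so $u'=u$.

For $\varepsilon>0$, put $u_\varepsilon:=\max(u,-\varepsilon)$. By Step 1, both $u$ and $u_\varepsilon$ have compact support. Since $\omega$ is closed, Stokes' theorem shows that $\omega_u^n$ and $\omega_{u_\varepsilon}^n$ have the same mass on a relatively compact neighborhood of this support. By plurifine locality \cite{BT87}, the measure $\omega_{u_\varepsilon}^n$ equals $\omega_u^n$ on $\{u>-\varepsilon\}$ and equals $\omega^n$ on $\{u<-\varepsilon\}$. Therefore
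\[
\int_{\{u<-\varepsilon\}}\omega^n
\leq\int_{\{u\leq-\varepsilon\}}\omega_{u_\varepsilon}^n
=\int_{\{u\leq-\varepsilon\}}\omega_u^n
\leq\int_{\overline B}\omega_u^n .
\]
The compact set $\overline B$ is independent of $R$, and we have $|u|\leq M$ with $M\geq1$. The Chern--Levine--Nirenberg inequality thus bounds the last integral by $C_2M^n$. Letting $\varepsilon\to0$ proves the claim.

\smallskip

\emph{Step 3. We have $u<0$ on $\{r\leq R\}$.}
Suppose that $u(x_0)=0$ and $r(x_0)\leq R$. Then $r(x_0)\geq1$. Put
\[
\Lambda(s):=2n\,(4R^2s-e^s),\qquad w(t):=\Lambda(\log t^2).
\]
We have $w'>0$ on $(0,2R)$ and $w(2R)-w(1/2)<M$. The upper semi-continuous function $u-w(r)$ attains a maximum on the compact set $\{1/2\leq r\leq2R\}$. Its values on $\{r=2R\}$ are at most $-w(2R)$. Its value on $\{r=1/2\}$ is $-M-w(1/2)<-w(2R)$. Its value at $x_0$ is $-w(r(x_0))>-w(2R)$. Hence the maximum is attained at a point $x$ with $1/2<r(x)<2R$. Lemma \ref{lemm-max} with $a=1$ now gives
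\[
-2n\,r(x)^2=\Lambda''(\log r(x)^2)\geq-n\,r(x)^2,
\]
which is impossible.

\smallskip

Steps 2 and 3 give the volume estimate. Let $L$ be an upper bound for $d(o,\gamma o)$ over a finite symmetric generating set of $\pi_1(X)$. Choose $\varepsilon_0>0$ such that the translates of $\{r<\varepsilon_0\}$ are pairwise disjoint. The translates by the elements of word length at most $j$ lie in $\{r\leq Lj+\varepsilon_0\}$ and all have the same volume. Thus the number of these elements is bounded by a polynomial in $j$.
\end{proof}

We can now assemble the proofs of the results stated in Section \ref{Sec1}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Conclusions (1) and (2) were proved in Theorem \ref{thm-kahler}. Assume from now on that $X$ is compact and that $G$ is strongly convex with semi-positive holomorphic curvature.

The codifferential of the Albanese map at $x$ is the evaluation map
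\[
H^0(X,\Omega_X)\longrightarrow T_{X,x}^*,
\]
which is injective by Theorem \ref{thm-growth} (1). Hence the Albanese map is a submersion. Its image is open and closed, which proves (3).

By Theorem \ref{thm-growth} (2) and Gromov's theorem \cite{Gro81}, the group $\pi_1(X)$ is virtually nilpotent. Being finitely generated, it has a torsion-free nilpotent subgroup of finite index. Let $X'\to X$ be the corresponding finite \'etale cover. The pullback of $G$ satisfies the same hypotheses, so the Albanese map $\alpha\colon X'\to\Alb(X')$ is a surjective submersion by (3). By \cite{Cam95}, if the Albanese map of a compact K\"ahler manifold is surjective, then every torsion-free nilpotent quotient of its fundamental group is abelian. Thus $\pi_1(X')$ is free abelian, which proves (4).

It follows that $\alpha$ induces an isomorphism on fundamental groups. By Ehresmann's theorem, $\alpha$ is a differentiable fiber bundle. Since $\pi_2(\Alb(X'))=0$, the homotopy exact sequence shows that its fibers are connected and simply connected. This proves (5).
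\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The manifold $X$ is K\"ahler by Theorem \ref{thm-main} (1). For a holomorphic curve $f$ in $X$, the Gaussian curvature of $G(f')\,|d\zeta|^2$ is at most the holomorphic curvature of $G$ at $f'$, wherever $f'\neq0$ (see \cite{Kob75} and \cite[Chapter 3]{AP94}). Hence $X$ contains no rational curve in case (a). By the Ahlfors--Schwarz lemma, it contains no non-constant entire curve in case (b).

A compact K\"ahler manifold without rational curves has nef canonical bundle by \cite{CH20} together with \cite{Ou}. This gives (a). A compact K\"ahler manifold without non-constant entire curves is projective with ample canonical bundle by \cite{OAIb}. This gives (b).

For (c), let $G'$ be a Finsler metric such that $e^{\varphi_i}G'$ is weakly K\"ahler on $U_i$, where $\{U_i\}$ is an open cover of $X$. Let $h'$ be the Hermitian metric associated with $G'$. Rescaling $v$ in \eqref{eq-h} shows that the metric associated with $e^{\varphi_i}G'$ is $e^{\varphi_i}h'$, which is K\"ahler by Theorem \ref{thm-main} (1). Thus $h'$ is locally conformally K\"ahler. Such a metric on a compact K\"ahler manifold is globally conformally K\"ahler by \cite{Vai80}, so $e^\varphi h'$ is K\"ahler for some smooth function $\varphi$ on $X$. As $n\geq2$, each $\varphi-\varphi_i$ is locally constant. Hence $e^\varphi G'$ is weakly K\"ahler.
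\end{proof}

\begin{thebibliography}{CGZ23}

\bibitem[AP94]{AP94}
M.~Abate and G.~Patrizio,
\textit{Finsler metrics---a global approach},
Lecture Notes in Math. \textbf{1591}, Springer, 1994.

\bibitem[Aik95]{Aik95}
T.~Aikou,
\textit{Complex manifolds modeled on a complex Minkowski space},
J. Math. Kyoto Univ. \textbf{35} (1995).

\bibitem[BT82]{BT82}
E.~Bedford and B.~A.~Taylor,
\textit{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982).

\bibitem[BT87]{BT87}
E.~Bedford and B.~A.~Taylor,
\textit{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$},
J. Funct. Anal. \textbf{72} (1987).

\bibitem[Cam95]{Cam95}
F.~Campana,
\textit{Remarques sur les groupes de K\"ahler nilpotents},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995).

\bibitem[CH20]{CH20}
J.~Cao and A.~H\"oring,
\textit{Rational curves on compact K\"ahler manifolds},
J. Differential Geom. \textbf{114} (2020).

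\bibitem[CS09]{CS09}
B.~Chen and Y.~Shen,
\textit{K\"ahler Finsler metrics are actually strongly K\"ahler},
Chin. Ann. Math. Ser. B \textbf{30} (2009).

\bibitem[CSZ22]{CSZ22}
B.~Chen, Y.~Shen, and L.~Zhao,
\textit{On conformal complex Finsler metrics},
Sci. China Math. (2022).

\bibitem[CGZ23]{CGZ23}
N.~Cui, J.~Guo, and L.~Zhou,
\textit{A uniformization theorem in complex Finsler geometry},
J. Geom. Anal. (2023).

\bibitem[Gro81]{Gro81}
M.~Gromov,
\textit{Groups of polynomial growth and expanding maps},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981).

\bibitem[Kob75]{Kob75}
S.~Kobayashi,
\textit{Negative vector bundles and complex Finsler structures},
Nagoya Math. J. \textbf{57} (1975).

\bibitem[Lem81]{Lem81}
L.~Lempert,
\textit{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule},
Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[Liu16]{Liu16}
G.~Liu,
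\textit{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds},
Duke Math. J. \textbf{165} (2016).

\bibitem[Mat]{Mat}
S.~Matsumura,
\textit{Fundamental groups of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature},
arXiv:2502.00367.

\bibitem[OAIa]{OAIa}
OpenAI,
\textit{The abelianity conjecture for special compact K\"ahler manifolds},
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[OAIb]{OAIb}
OpenAI,
\textit{Canonical ampleness of compact hyperbolic K\"ahler manifolds},
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[Ou]{Ou}
W.~Ou,
\textit{A characterization of uniruled compact K\"ahler manifolds},
preprint (2025).

\bibitem[Pau97]{Pau97}
M.~P\u{a}un,
\textit{Sur le groupe fondamental des vari\'et\'es k\"ahl\'eriennes compactes \`a classe de Ricci num\'eriquement effective},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997).

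\bibitem[TY17]{TY17}
V.~Tosatti and X.~Yang,
\textit{An extension of a theorem of Wu--Yau},
J. Differential Geom. \textbf{107} (2017).

\bibitem[Vai80]{Vai80}
I.~Vaisman,
\textit{On locally and globally conformal K\"ahler manifolds},
Trans. Amer. Math. Soc. \textbf{262} (1980).

\bibitem[WY16]{WY16}
D.~Wu and S.-T.~Yau,
\textit{Negative holomorphic curvature and positive canonical bundle},
Invent. Math. \textbf{204} (2016).

\end{thebibliography}

\end{document}
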